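\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{facts}[thm]{Facts}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
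\newcommand{\bfB}{\mathbf B}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbN}{\mathbb N}\newcommand{\bbC}{\mathbb C}
\newcommand{\Hilb}{\mathsf{Hilb}}\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Bim}{\mathsf{Bim}}\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\act}{\triangleright}

\begin{document}
\title{Bicommutant theorems for operator algebras\\ in W*-tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we extend the Gelfand-Naimark, Stinespring, and bicommutant theorems of Jones and Penneys to tensor categories $\cC$ which need not be rigid or semisimple.
We prove that the Gelfand-Naimark theorem holds in a $\cC$-module W*-category $\cN$ if and only if every $\cC$-module is equivalent to its bicommutant relative to $\cN$.
Such an $\cN$ always exists, and when $\cC$ is rigid, every faithful $\cN$ has this property.

As an application, the bicommutant of a rigid $\cC$ in any faithful representation by bimodules over a von Neumann algebra is $\Hilb(\cC)$.
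Henriques and Penneys proved this for fully faithful representations of fusion categories.

We also show that the categorified bicommutant theorem does not hold unconditionally.
There is a full tensor category $\cT$ of bimodules over the hyperfinite ${\rm II}_1$ factor, closed under conjugates, for which $\cT'\to\cT'''$ is not an equivalence.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Two theorems connect abstract operator algebras with operators on Hilbert space.
The Gelfand-Naimark theorem supplies faithful representations, and von Neumann's bicommutant theorem recovers a weakly closed algebra from the operators which commute with it.

Jones and Penneys \cite{JP17} proved both theorems, together with Stinespring dilation, for operator algebras in a rigid C*-tensor category $\cC$ with simple unit.
Their algebras correspond to cyclic $\cC$-module categories, and they are represented in one particular module, the category $\Hilb(\cC)$ of Hilbert space objects.
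In the same setting, Hataishi and Yamashita constructed injective envelopes \cite{HY22}, and Sherman recently extended the correspondence between algebras and module categories to an equivalence of 2-categories \cite{She26}.

There is a second notion of commutant, one categorical level higher.
Henriques \cite{Hen17a} defined the commutant $\cC'$ of a tensor category represented by bimodules over a von Neumann algebra, and introduced \emph{bicommutant categories} as those which agree with their double commutants.
Examples come from unitary fusion categories \cite{HP17} and from conformal nets of finite index \cite{Hen17b}.

We prove one theorem which covers both levels, for all $\cC$ and all modules.

\subsection{Module categories and their commutants}

Let $\cC$ be a small W*-tensor category.
We assume nothing about duals, semisimplicity, or the unit, and C*-tensor categories are included by passing to biduals.
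A \emph{$\cC$-module} is a complete W*-category with a normal action of $\cC$.
Two examples are always available: the completion $\Hilb(\cC)$ of $\cC$, and the \emph{coregular module}
\[
\cQ=\{\text{normal dagger functors }\rho:\cC\to\Hilb\},\qquad (c\act\rho)(a)=\rho(a\otimes c).
\]
They are equivalent when $\cC$ is rigid.

Fix a $\cC$-module $\cN$, and let $\cC'=\End_\cC(\cN)$ and $\cC''=\End_{\cC'}(\cN)$.
An object $n\in\cN$ plays the role of a Hilbert space.
Its algebra of operators $\bfB(n)$ consists of the spaces $\cN(a\act n,b\act n)$ for $a,b\in\cC$.
A subalgebra $\cA\subseteq\bfB(n)$ has a commutant over $\cC'$ and a bicommutant $\cA''\subseteq \bfB(n)$, which for $\cN=\Hilb(\cC)$ is the bicommutant of \cite{JP17}.
We can also take the bicommutant of a whole module $\cM$, by setting
\[
\cM'=\Hom_\cC(\cM,\cN),\qquad \cM''=\Hom_{\cC'}(\cM',\cN),
\]
where $\Hom$ denotes the category of module functors.

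\begin{thmalpha}[Gelfand-Naimark and bicommutant]\label{thm:A}
Let $\cC$ be any W*-tensor category. The following are equivalent for a $\cC$-module $\cN$.
\begin{enumerate}[(1)]
\item Every $\cC$-module admits a faithful module functor to $\cN$.
\item The coregular module $\cQ$ admits a faithful module functor to $\cN$.
\item For every $\cC$-module $\cM$, the evaluation functor $\cM\to\cM''$ is an equivalence.
\end{enumerate}
When these hold, the bicommutant of every subalgebra $\cA\subseteq\bfB(n)$ is its weak* closure, and the canonical tensor functor $\Hilb(\cC)\to\cC''$ is an equivalence.
\end{thmalpha}

We call such an $\cN$ a \emph{cogenerator}.
By (2), $\cQ$ is always a cogenerator.
Thus the Gelfand-Naimark and bicommutant theorems hold for every $\cC$, provided Hilbert space objects are taken in $\cQ$.
The same is true of the remaining main theorem of \cite{JP17}.

\begin{thmalpha}[Stinespring dilation]\label{thm:B}
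Let $\cA$ be a C*-algebra over an arbitrary C*-tensor category $\cC$, and let $H:\cC\to\Hilb$ be a dagger functor.
Every unital completely positive map $\cA\to\bfB(H)$ is the compression of a homomorphism $\cA\to\bfB(K)$ by an isometry $H\to K$.
\end{thmalpha}

Condition (3) recovers the objects of $\cM$ as well as its morphisms, so it goes beyond \cite{JP17} even in the setting of that article.
Its proof follows the pattern of the double centralizer theorems for generators and cogenerators in ring theory \cite{AF92}, and it rests on the duality theory of complete W*-categories \cite{Rie74,HNP24}.

\subsection{Application to bicommutant categories}

\begin{thmalpha}[Rigid categories]\label{thm:C}
Let $\cC$ be a rigid W*-tensor category, with arbitrary unit.
A $\cC$-module is a cogenerator if and only if it is faithful.
In particular, for every von Neumann algebra $R$ and every faithful representation $\cC\to\Bim(R)$, we have
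\[
\cC''\simeq\Hilb(\cC)\qquad\text{and}\qquad \cC'''\simeq\cC'.
\]
If the unit is simple, every non-zero module is faithful.
\end{thmalpha}

The closest earlier result is that of Henriques and Penneys \cite{HP17}, where $\cC$ is a fusion category, $R$ is a factor, and the representation is fully faithful.
Theorem \ref{thm:C} removes these three hypotheses.
It applies, for example, to the bimodule category of any finite index ${\rm II}_1$ subfactor, of finite or infinite depth.

Algebraic double centralizer theorems for finite categories are due to Ostrik and Etingof-Ostrik \cite{Ost03,EO04}.
For infinite $\cC$, Neshveyev and Yamashita \cite{NY18} developed the Morita theory of modules which come from Q-systems, and De Ro \cite{DR25} identified module functors for quantum groups with equivariant correspondences.

\subsection{The limits of the bicommutant theorem}

For full categories of bimodules, the rigidity hypothesis in the first assertion of Theorem \ref{thm:C} is optimal.

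\begin{thmalpha}[Necessity of rigidity]\label{thm:D}
Let $R$ be a ${\rm II}_1$ factor, and let $\cC\subset\Bim(R)$ be a small full tensor subcategory closed under conjugates and subobjects. The following are equivalent.
\begin{enumerate}[(1)]
\item Every faithful $\cC$-module is a cogenerator.
\item $\Hilb(\cC)$ is a cogenerator.
\item The category of left $R$-modules is a cogenerator.
\item Every object of $\cC$ is a direct sum of bifinite bimodules.
\end{enumerate}
\end{thmalpha}

One would still like a statement with no hypotheses, namely that commutants are always bicommutant categories, just as $A'=A'''$ for operators.
Henriques and Penneys point out in the introduction of \cite{HP23} that no formal argument shows $\cC''$ to be a bicommutant category.
We show that the statement is false.
Write $\cT^{(k)}$ for the $k$-fold commutant of $\cT$.

\begin{thmalpha}[Failure of the triple commutant theorem]\label{thm:E}
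Let $R$ be the hyperfinite ${\rm II}_1$ factor.
There is a full tensor subcategory $\cT\subset\Bim(R)$ of separable bimodules, closed under conjugates, subobjects, and countable direct sums, such that the canonical functor $\cT^{(k)}\to\cT^{(k+2)}$ is not an equivalence for any $k\geq1$.
This holds whether commutants are formed among separable bimodules or among all bimodules.
\end{thmalpha}

The construction is guided by an analogy between $\cT,\cT',\cT'',\cT'''$ and $c_0,\ell^1,\ell^\infty,(\ell^\infty)^*$.
The extra object of $\cT'''$ is built from a limit along an ultrafilter.

\section{Background}

\begin{nota}
Functors between W*-categories are normal linear dagger functors, and natural transformations are bounded.
All associators, unitors, and structure maps of tensor and module functors are unitary, and we usually omit them.
We write $\Mod(R)$ and $\Bim(R)$ for the categories of left modules and of bimodules, on Hilbert spaces, over a von Neumann algebra $R$.
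Connes fusion is denoted $\boxtimes$.
\end{nota}

\subsection{Complete W*-categories}

A W*-category is \emph{complete} if it has all orthogonal direct sums, its projections split, and it has a generator.
We write $\Rep(\cM)$ for the category of functors $\cM\to\Hilb$.
We use the following standard results \cite{Rie74,GLR85,HNP24}.

\begin{facts}\label{facts}
\mbox{}
\begin{enumerate}[(W1)]
\item
A small W*-category has a completion, whose objects are the summands of direct sums of the original objects.
Functors into complete categories, and their natural transformations, extend essentially uniquely to the completion.
The extension of a faithful, or fully faithful, functor has the same property.
\item
Every complete $\cM$ is equivalent to the category of right modules over a von Neumann algebra $A$.
Then $K\mapsto -\boxtimes_AK$ is an equivalence $\Mod(A)\to\Rep(\cM)$, under which faithful modules correspond to faithful functors.
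Likewise $\Bim(R)\simeq\End(\Mod(R))$ as tensor categories.
\item
If $\cM$ is complete, so is $\Rep(\cM)$, and evaluation $\cM\to\Rep(\Rep(\cM))$ is an equivalence.
Faithful functors $\cM\to\Hilb$ exist, and every functor $\cM\to\Hilb$ is a summand of a multiple of any faithful one.
\item
A fully faithful functor $G$ between complete categories is an equivalence if every non-zero object receives a non-zero morphism from an object in the image of $G$.
\end{enumerate}
\end{facts}

Here (W3) follows by applying (W2) to $A$ and $A^{\rm op}$, and (W4) follows from polar decomposition and Zorn's lemma.

\subsection{Modules and algebras}

A \emph{W*-tensor category} is a small W*-category $\cC$ with a dagger tensor structure which is normal in each variable.
A \emph{$\cC$-module} is a complete W*-category $\cN$ with a tensor functor $\cC\to\End(\cN)$, written $c\mapsto c\act-$.
The module is \emph{faithful} if this functor is faithful.
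We abbreviate the W*-category of module functors $\Hom_\cC(\cM,\cN)$ by $[\cM,\cN]$.

Let $\Hilb(\cC)$ be the completion of $\cC$.
For rigid $\cC$ with simple unit, this is the category of the same name in \cite{JP17}.
By (W1), every $\cC$-module is a $\Hilb(\cC)$-module, and
\begin{equation}\label{eq:free}
[\Hilb(\cC),\cN]\to\cN,\qquad F\mapsto F(1),
\end{equation}
is an equivalence with inverse $n\mapsto -\act n$.
A natural transformation which vanishes on a generator is zero.
Hence $\cN$ is faithful if and only if there is a faithful module functor $\Hilb(\cC)\to\cN$.

\begin{defn}
A \emph{$*$-algebra over $\cC$} is a cyclic $\cC$-module dagger category $\cA$, that is, one whose objects are the $c\act m$ for a basepoint $m$.
We write $\cA(a,b)$ for the morphisms $a\act m\to b\act m$, and we regard $\psi\in\cC(a,b)$ as the element $\psi\act 1_m$.
We call $\cA$ a C*- or W*-algebra if it is a C*- or W*-category.
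A \emph{homomorphism} is a family of linear maps on the spaces $\cA(a,b)$ preserving identities, composition, adjoints, and the action of $\cC$.

For $n\in\cN$, the W*-algebra $\bfB(n)$ is given by $\bfB(n)(a,b)=\cN(a\act n,b\act n)$.
A \emph{subalgebra} of $\bfB(n)$ is a family of subspaces which contains the morphisms of $\cC$ and is closed under composition, adjoints, and the maps $g\mapsto 1_c\act g$.
\end{defn}

For rigid $\cC$ with simple unit, these are equivalent to the algebra objects of \cite{JP17}, by \S3 of that article.
A faithful module functor $F:\cA\to\cN$ gives an injective homomorphism $\cA\to\bfB(Fm)$.

\begin{rem}\label{rem:bidual}
Dagger functors between C*-categories extend uniquely to normal functors between their biduals \cite{GLR85}.
Apply this to each variable of the tensor product of a C*-tensor category $\cC$.
The interchange law and the naturality of the associator persist by density and separate weak* continuity of composition, so $\cC^{**}$ is a W*-tensor category.
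In the same way, a C*-algebra $\cA$ over $\cC$ embeds in a $\cC^{**}$-module, the completion of $\cA^{**}$.
The coregular module of $\cC^{**}$ consists of all dagger functors $\cC\to\Hilb$.

In \cite{JP17} the morphism spaces are finite dimensional, so $\cC^{**}=\cC$.
Thus condition (1) of Theorem \ref{thm:A} includes the Gelfand-Naimark theorem for C*-algebra objects.
\end{rem}

\subsection{Commutants}

Fix a $\cC$-module $\cN$, and let $\cC'=[\cN,\cN]$.

\begin{defn}\label{def:algcomm}
Let $\cA\subseteq\bfB(n)$ be a subalgebra.
For $X,Y\in\cC'$, we say that $f\in\cN(Xn,Yn)$ \emph{commutes} with $g\in\cN(a\act n,b\act n)$ if
\begin{equation}\label{eq:commute}
Y(g)\circ(1_a\act f)=(1_b\act f)\circ X(g).
\end{equation}
Let $\cA'(X,Y)$ be the space of $f$ which commute with all of $\cA$, and let $\cA''(a,b)$ be the space of $g$ which commute with all of $\cA'$.
\end{defn}

When $\cN=\Hilb(\cC)$, the definition in \cite{JP17} uses only the functors $X=-\otimes c$ for $c\in\cC$.
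By \eqref{eq:free}, every $X\in\cC'$ is a summand of a direct sum of these.
Taking matrix entries of $f$ shows that the two definitions give the same $\cA''$.

\begin{defn}
For a $\cC$-module $\cM$, let $\cM'=[\cM,\cN]$.
An object of $\cM''$ is a functor $\Phi:\cM'\to\cN$ together with unitaries $u_{X,F}:X(\Phi F)\to\Phi(XF)$, natural in $X\in\cC'$ and $F\in\cM'$, such that
\[
u_{XY,F}=u_{X,YF}\circ X(u_{Y,F}).
\]
A morphism $\Phi\to\Psi$ is a natural transformation $f$ satisfying
\begin{equation}\label{eq:morphism}
f_{XF}\circ u^\Phi_{X,F}=u^\Psi_{X,F}\circ X(f_F).
\end{equation}
The \emph{evaluation functor} $\ev_\cM:\cM\to\cM''$ is given by $\ev(m)(F)=Fm$, with $u=\id$.
(If necessary, we form $\cM''$ in a larger universe.)
\end{defn}

A module functor $G:\cM_1\to\cM_2$ induces $G'':\cM_1''\to\cM_2''$, and a module transformation $\eta:G_1\to G_2$ induces $\eta'':G_1''\to G_2''$, by
\[
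(G''\Phi)(F)=\Phi(FG),\qquad (G''f)_F=f_{FG},\qquad(\eta''_\Phi)_F=\Phi(F\eta).
\]
These formulas strictly preserve all compositions and adjoints, and they give the equalities
\begin{equation}\label{eq:evnatural}
G''\circ\ev=\ev\circ G,\qquad \eta''_{\ev(m)}=\ev(\eta_m).
\end{equation}

\begin{defn}[\cite{Hen17a,HP17}]
Let $\cS\to\Bim(R)$ be a tensor functor, which we call a \emph{representation} and omit from the notation.
An object of $\cS'$ is a bimodule $X$ with a \emph{half-braiding}: unitary bimodule maps $e^X_s:X\boxtimes s\to s\boxtimes X$, natural in $s\in\cS$, such that
\[
e^X_{s\otimes t}=(1\boxtimes e^X_t)(e^X_s\boxtimes1).
\]
Morphisms are bimodule maps which intertwine the half-braidings.
The tensor product has half-braiding $e^{X\boxtimes Y}_s=(e^X_s\boxtimes1)(1\boxtimes e^Y_s)$.
Forgetting $e$ gives a representation of $\cS'$.
The canonical functor $\iota:\cS\to\cS''$ equips $s$ with the half-braiding $e^{\iota s}_X=(e^X_s)^{-1}$.
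\end{defn}

By (W2), this $\cS'$ is $\End_\cS(\Mod(R))$, so our two uses of the symbol $\cC'$ agree.

\section{The Gelfand-Naimark theorem}

\subsection{The coregular module}

Let $\cQ=\Rep(\cC)$, with $(c\act\rho)(a)=\rho(a\otimes c)$.
It is complete by (W1) and (W3).
Let $\varepsilon:\cQ\to\Hilb$ be the functor $\rho\mapsto\rho(1)$.

\begin{lem}\label{lem:cofree}
For every $\cC$-module $\cM$, the functor $[\cM,\cQ]\to\Rep(\cM)$ given by $K\mapsto\varepsilon K$ is an equivalence.
Its inverse sends $\pi$ to the functor $\widetilde\pi$ defined by $\widetilde\pi(m)=\pi(-\act m)$.
\end{lem}
\begin{proof}
The unitaries $\pi((a\otimes c)\act m)\cong\pi(a\act(c\act m))$ make $\widetilde\pi$ a module functor, and $\varepsilon\widetilde\pi\cong\pi$ naturally in $\pi$.
Conversely, let $K$ have structure maps $\omega_{a,m}:a\act Km\to K(a\act m)$. The unitaries
\[
\varepsilon(\omega_{a,m}):(Km)(a)\longrightarrow\varepsilon K(a\act m)
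\]
are natural in $a$, $m$, and $K$.
The $a$-component of $\omega_{c,m}$ is $\varepsilon(1_a\act\omega_{c,m})$.
So the axiom $\omega_{a\otimes c,m}=\omega_{a,c\act m}\circ(1_a\act\omega_{c,m})$ shows that they form an isomorphism of module functors $K\cong\widetilde{\varepsilon K}$.
\end{proof}

\begin{prop}[Gelfand-Naimark]\label{prop:GN}
Every $\cC$-module admits a faithful module functor to $\cQ$.
\end{prop}
\begin{proof}
Choose $\pi$ faithful. Then $\widetilde\pi$ is faithful, since $\varepsilon\widetilde\pi\cong\pi$.
\end{proof}

\begin{prop}\label{prop:retract}
If $E:\cQ\to\cN$ is a faithful module functor, there are a module functor $P:\cN\to\cQ$ and an isometry $v:\id_\cQ\to PE$ in $[\cQ,\cQ]$.
\end{prop}
\begin{proof}
Let $\pi_0\in\Rep(\cN)$ be faithful.
Then $\pi_0E$ is faithful, so by (W3) there is an isometry $\varepsilon\to\pi E$ for some multiple $\pi$ of $\pi_0$.
Put $P=\widetilde\pi$.
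We obtain an isometry $\varepsilon\to\varepsilon PE$, which lifts to $v$ by Lemma \ref{lem:cofree}.
\end{proof}

\subsection{Stinespring dilation}

In this subsection only, $\cC$ is a C*-tensor category, and $\cQ$ consists of all dagger functors $\cC\to\Hilb$.
Let $\cA$ be a C*-algebra over $\cC$.
A \emph{unital completely positive map} $\theta:\cA\to\bfB(H)$ is a family of linear maps which preserves identities and adjoints, and satisfies
\[
\theta(\phi\circ g\circ\psi)=\phi\circ\theta(g)\circ\psi,\qquad
\theta(1_c\act g)=1_c\act\theta(g),\qquad
\big(\theta(g_i^*g_j)\big)_{i,j}\geq0
\]
for all morphisms $\phi,\psi$ of $\cC$ and all finite families $g_i\in\cA(a_i,b)$.
In the setting of \cite{JP17}, these are the unital cp-multipliers.

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $g\in\cA(a,b)$, let $\theta_1(g):H(a)\to H(b)$ be the component of $\theta(g)$ at $1$.
Its component at $c$ is then $\theta_1(1_c\act g)$.
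We apply the usual Stinespring construction to $\theta_1$.
Let $K(b)$ be the Hausdorff completion of $\bigoplus_a\cA(a,b)\otimes H(a)$ for the positive form
\[
\langle g\otimes\xi,g'\otimes\xi'\rangle=\langle\theta_1(g'^*g)\xi,\xi'\rangle.
\]
Put $\pi(h)(g\otimes\xi)=hg\otimes\xi$.
Complete positivity, applied to the morphisms $(\|h\|^2-h^*h)^{1/2}g_i$, gives $\|\pi(h)\|\leq\|h\|$.
So $\pi$ is a dagger functor on $\cA$, and its restriction to $\cC$ is an object $K\in\cQ$.
The formula $\sigma(g)_c=\pi(1_c\act g)$ defines a homomorphism $\sigma:\cA\to\bfB(K)$.

Define isometries $v_a:H(a)\to K(a)$ by $v_a\xi=1_a\otimes\xi$.
They are natural, because $\psi\otimes\xi-1_b\otimes H(\psi)\xi$ has length zero for $\psi\in\cC(a,b)$.
Finally,
\[
v_{c\otimes b}^*\,\sigma(g)_c\,v_{c\otimes a}=\theta_1(1_c\act g)=\theta(g)_c,
\]
which says that $\theta(g)=(1_b\act v^*)\circ\sigma(g)\circ(1_a\act v)$.
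\end{proof}

\subsection{Rigid categories}

Let $Z=\cC(1,1)$, which is a commutative von Neumann algebra.
Define $\Delta\in\cQ$ by $\Delta(c)=\cC(1,c)\otimes_ZL^2Z$, using the $Z$-valued inner product $f^*g$.

\begin{prop}\label{prop:rigid}
If $\cC$ is rigid, then $G=-\act\Delta:\Hilb(\cC)\to\cQ$ is an equivalence of $\cC$-modules.
\end{prop}
\begin{proof}
For $\rho\in\cQ$, taking the component at $1$ gives a bijection
\begin{equation}\label{eq:yoneda}
\cQ(\Delta,\rho)\cong\Hom_Z(L^2Z,\rho(1)).
\end{equation}
Its inverse sends $t$ to the transformation $f\otimes\xi\mapsto\rho(f)t\xi$, which has norm at most $\|t\|$ because $t^*t$ commutes with $Z$.

Take $\rho=c\act\Delta$.
Then $\rho(1)=\cC(1,c)\otimes_ZL^2Z$.
Since $(z\otimes1_c)\circ f=f\circ z$, the action of $Z$ on $\rho(1)$ is the action of $Z=Z'$ on the factor $L^2Z$.
The Hilbert $Z$-module $\cC(1,c)$ is a corner of a von Neumann algebra, hence self-dual.
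So every $Z'$-linear map $L^2Z\to\rho(1)$ is $\xi\mapsto f\otimes\xi$ for a unique $f\in\cC(1,c)$ \cite{Rie74}.
Thus $G$ is bijective on $\cC(1,c)$.

The Frobenius reciprocity isomorphisms
\[
\cC(a,b)\cong\cC(1,\overline a\otimes b),\qquad \cQ(a\act\Delta,\rho)\cong\cQ(\Delta,\overline a\act\rho)
\]
are compatible with the module functor $G$.
Hence $G$ is fully faithful on $\cC$, and on $\Hilb(\cC)$ by (W1).
If $\rho\neq0$, then $\rho(\overline a)\neq0$ for some $a$, and so
$\cQ(a\act\Delta,\rho)\cong\Hom_Z(L^2Z,\rho(\overline a))\neq0$ by \eqref{eq:yoneda}.
Now apply (W4).
\end{proof}

In particular, Theorems \ref{thm:A} and \ref{thm:B} contain the three main theorems of \cite{JP17}.

\section{The bicommutant theorem}

\subsection{Subalgebras}

\begin{thm}\label{thm:subalgebra}
Suppose there is a faithful module functor $E:\cQ\to\cN$.
Then for every subalgebra $\cA\subseteq\bfB(n)$, the space $\cA''(a,b)$ is the weak* closure of $\cA(a,b)$.
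\end{thm}
\begin{proof}
Equation \eqref{eq:commute} is weak* continuous in $g$, so $\cA''$ contains the closure.

For the converse, choose a faithful $\pi\in\Rep(\cN)$, and put $X=E\widetilde\pi\in\cC'$.
The operators $\pi(g)$ for $g$ in $\cA$ span a non-degenerate $*$-algebra $A$ on $\bigoplus_{a\in\cC}\pi(a\act n)$.
An operator $t\in A'$ is a bounded diagonal family $(t_a)$ with $\pi(g)t_a=t_b\pi(g)$ for all $g\in\cA(a,b)$.
As $\cA$ contains the morphisms of $\cC$, $t$ is an endomorphism of $\widetilde\pi(n)$ in $\cQ$.
Consider the equation
\begin{equation}\label{eq:t}
\widetilde\pi(g)\circ(1_a\act t)=(1_b\act t)\circ\widetilde\pi(g).
\end{equation}
Its $c$-component is $\pi(1_c\act g)\,t_{c\otimes a}=t_{c\otimes b}\,\pi(1_c\act g)$, so it holds for $g\in\cA(a,b)$.
Applying $E$ gives $E(t)\in\cA'(X,X)$.

Now let $g\in\cA''(a,b)$.
Then $g$ commutes with $E(t)$, and since $E$ is faithful, \eqref{eq:t} holds for $g$.
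Its component at $1$ says that $\pi(g)$ commutes with $t$.
By von Neumann's theorem, $\pi(g)$ lies in the weak* closure of $A$, and hence in that of the corner $\pi(\cA(a,b))$.
A faithful normal functor is a weak* homeomorphism onto its image on each morphism space, so $g$ lies in the weak* closure of $\cA(a,b)$.
\end{proof}

\subsection{Modules}

We show that evaluation is an equivalence first for $\cN$, then for $\cQ$, and then for all modules.

\begin{lem}\label{lem:N}
For every $\cC$-module $\cN$, the functor $\ev_\cN:\cN\to\cN''$ is an equivalence.
\end{lem}
\begin{proof}
A morphism $f:\ev(m)\to\ev(n)$ satisfies $f_X=X(f_{\id})$ by \eqref{eq:morphism}, so $\ev_\cN$ is fully faithful.
For $\Phi\in\cN''$, the unitaries $u_{X,\id}$ form an isomorphism $\ev(\Phi(\id))\to\Phi$.
\end{proof}

\begin{lem}\label{lem:summand}
Suppose there are module functors $E:\cM\to\cN$ and $P:\cN\to\cM$ and an isometry $v:\id_\cM\to PE$ in $[\cM,\cM]$.
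Then $\ev_\cM$ is an equivalence.
\end{lem}
\begin{proof}
The functor $E$ is faithful, so $\ev_\cM$ is faithful.
Let $f:\ev(x)\to\ev(y)$.
By \eqref{eq:evnatural} and Lemma \ref{lem:N}, $E''f=\ev(g)$ for some $g:Ex\to Ey$.
Naturality of the isometry $v''$ gives
\[
f=(v''_{\ev(y)})^*\circ P''E''f\circ v''_{\ev(x)}=\ev\big(v_y^*\circ P(g)\circ v_x\big).
\]
So $\ev_\cM$ is full.
Given $\Phi\in\cM''$, choose a unitary $E''\Phi\cong\ev(n)$.
Then $v''_\Phi$ embeds $\Phi$ in $P''\ev(n)=\ev(Pn)$.
By full faithfulness, its range projection comes from a projection on $Pn$, which splits in $\cM$.
Hence $\Phi$ is in the essential image.
\end{proof}

\begin{thm}\label{thm:reflexive}
Suppose there is a faithful module functor $E:\cQ\to\cN$.
Then $\ev_\cM$ is an equivalence for every $\cC$-module $\cM$.
\end{thm}
\begin{proof}
Take $P$ and $v$ from Proposition \ref{prop:retract}.
By Lemma \ref{lem:summand}, $\ev_\cQ$ is an equivalence, so we may choose $\overline\varepsilon:\cQ''\to\Hilb$ with $\overline\varepsilon\circ\ev_\cQ\cong\varepsilon$.
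For each module $\cM$, define
\[
\Gamma_\cM:\cM''\to\Rep([\cM,\cQ]),\qquad \Gamma_\cM(\Phi)(K)=\overline\varepsilon(K''\Phi).
\]
This is normal in $K$, because $\Phi$ is normal and suprema in $\cQ''$ are computed componentwise.
By \eqref{eq:evnatural}, $\Gamma_\cM(\ev(m))(K)\cong\varepsilon(Km)$, naturally in $K$ and $m$.
So Lemma \ref{lem:cofree} and (W3) show that $\Gamma_\cM\circ\ev_\cM$ is an equivalence.
It therefore suffices to prove that $\Gamma_\cM$ is fully faithful.
We already know this for $\cM=\cN$, by Lemma \ref{lem:N}.

For $F\in\cM'$ and $H\in[\cN,\cQ]$, the definitions give $\Gamma_\cN(F''\Phi)(H)=\Gamma_\cM(\Phi)(HF)$.
For morphisms $f$ of $\cM''$ and $\eta$ of $\cM'$, they give
\begin{equation}\label{eq:Gamma}
\Gamma_\cN(F''f)_H=\Gamma_\cM(f)_{HF},\qquad
\Gamma_\cN(\eta''_\Phi)_H=\Gamma_\cM(\Phi)(H\eta).
\end{equation}
If $\Gamma_\cM(f)=0$, then $F''f=0$, and so $f_F=(F''f)_{\id}=0$ for all $F$.
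Thus $\Gamma_\cM$ is faithful.

To prove fullness, let $g:\Gamma_\cM(\Phi)\to\Gamma_\cM(\Psi)$.
For each $F\in\cM'$, there is a unique morphism $f^F:F''\Phi\to F''\Psi$ in $\cN''$ such that
\[
\Gamma_\cN(f^F)_H=g_{HF}\qquad\text{for all }H\in[\cN,\cQ],
\]
and $\|f^F\|\leq\|g\|$.
For $X\in\cC'$ and $\eta:F_1\to F_2$, we have
\begin{equation}\label{eq:coherent}
X''f^F=f^{XF},\qquad \eta''_\Psi\circ f^{F_1}=f^{F_2}\circ\eta''_\Phi.
\end{equation}
Indeed, apply the faithful functor $\Gamma_\cN$ and use \eqref{eq:Gamma}.
Both sides of the first equation have $H$-component $g_{HXF}$, and the second equation becomes the naturality of $g$ for $H\eta$.

Define $f_F=(f^F)_{\id}:\Phi(F)\to\Psi(F)$.
The second equation in \eqref{eq:coherent} shows that $f$ is natural.
The first shows that $(f^F)_X=f_{XF}$.
Hence condition \eqref{eq:morphism} for $f^F$ at $(X,\id)$ is condition \eqref{eq:morphism} for $f$ at $(X,F)$.
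So $f$ is a morphism of $\cM''$ with $F''f=f^F$.
By \eqref{eq:Gamma}, $\Gamma_\cM(f)$ and $g$ agree at every functor of the form $HF$.
Every $K\in[\cM,\cQ]$ is a summand of $P(EK)$ by means of $v$, so $\Gamma_\cM(f)=g$.
\end{proof}

\subsection{Tensor categories}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Clearly (1) implies (2), and Proposition \ref{prop:GN} gives the converse.
Theorem \ref{thm:reflexive} shows that (2) implies (3).
Assume (3), and let $m$ be a generator of $\cM$.
For each non-zero $f\in\End(m)$, choose $F_f\in\cM'$ with $F_f(f)\neq0$.
Then $\bigoplus_fF_f$ is faithful, which proves (1).

The statement on subalgebras is Theorem \ref{thm:subalgebra}.
For the last statement, take $\cM=\Hilb(\cC)$.
The equivalence \eqref{eq:free} commutes with the action of $\cC'$, so it identifies $\cM''$ with $\End_{\cC'}(\cN)=\cC''$.
As $F(c)\cong c\act F(1)$, the object $\ev(c)$ corresponds to $c\act-$ with the structure maps $X(c\act n)\cong c\act Xn$.
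Thus $\ev_\cM$ corresponds to the canonical tensor functor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:rigid}, condition (2) of Theorem \ref{thm:A} asks for a faithful module functor $\Hilb(\cC)\to\cN$.
This exists exactly when $\cN$ is faithful.
Taking $\cN=\Mod(R)$ gives $\Hilb(\cC)\simeq\cC''$.
By (W1), restriction of half-braidings $\cC'''\to\cC'$ is then an equivalence, and so is its section $\iota:\cC'\to\cC'''$.

Finally, suppose that the unit is simple and that $f\neq0$ is a morphism of $\cC$.
Closing up $f^*f$ with a duality morphism and its adjoint gives a non-zero scalar.
If $f$ acts as zero on $\cN$, then so does this scalar, and $\cN=0$.
\end{proof}

\begin{rem}
In \cite{Hen17a,HP17,HP23}, all bimodules are separable.
Suppose that $\cC$ is rigid with countably many isomorphism classes, that $R$ has separable predual, and that the faithful representation is by separable bimodules.
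Then the separable bicommutant is the category of summands of countable direct sums of objects of $\cC$.

To see this, identify $\Hilb(\cC)$ with $\cQ$, so that the category just described consists of the functors with separable values.
In Proposition \ref{prop:retract}, take $E=-\act L^2R$, and let $\pi_0$ be the forgetful functor.
Here $\varepsilon$ corresponds to $\Delta$, which has separable values, so a countable multiple $\pi$ suffices.
Then $E$ and $P$ preserve separable objects, and the proofs of Lemmas \ref{lem:N} and \ref{lem:summand} apply unchanged to the separable subcategories.
\end{rem}

\section{Bimodules over a \texorpdfstring{${\rm II}_1$}{II1} factor}

\subsection{The necessity of rigidity}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The module $\Hilb(\cC)$ is faithful, and it has a faithful module functor to $\Mod(R)$.
So (1) implies (2), and (2) implies (3).
If (4) holds, the bifinite objects form a rigid category with the same completion as $\cC$, hence with the same modules and module functors.
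Then (1) follows from Theorem \ref{thm:C}.

Assume (3), and let $E:\cQ\to\Mod(R)$ be a faithful module functor.
Let $x\in\cC$ be non-zero.
Since $R$ is a factor, $E(x\act\Delta)\cong x\boxtimes E(\Delta)\neq0$.
So $(x\act\Delta)(y)=\cC(1,y\boxtimes x)\neq0$ for some $y$.
In other words, $y\boxtimes x$ contains an $R$-central unit vector $\zeta$.

Let $B$ be the commutant of the left action on $x$, with its canonical semifinite trace.
Consider the normal state $\varphi(b)=\langle(1\boxtimes b)\zeta,\zeta\rangle$ on $B$.
For a unitary $w\in R$, we have $\zeta w=w\zeta$, and left multiplication by $w$ commutes with $1\boxtimes B$.
Hence $\varphi$ is invariant under conjugation by the right action of $w$ on $x$.
Its density $h$ therefore commutes with the right action.
For small $t>0$, the spectral projection $1_{[t,\infty)}(h)$ is non-zero and has finite trace.
Its range is a non-zero sub-bimodule $x_0\subseteq x$ of finite left dimension.

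Applying the same argument to $\overline{x_0}$ produces a non-zero bifinite sub-bimodule of $x_0$.
Zorn's lemma now gives (4).
\end{proof}

\subsection{Graded Hilbert spaces}

The rest of the article proves Theorem \ref{thm:E}.
Let $G=\bbR^\bbN$ with the product topology, and let $G_0\subset G$ be the subgroup of finitely supported sequences.
A \emph{graded Hilbert space} is a separable Hilbert space $H$ with a projection-valued measure on $G$.
Equivalently, $H$ carries a sequence $x=(x_n)$ of strongly commuting self-adjoint operators.
Morphisms intertwine these sequences, and $H\otimes H'$ is graded by $x\otimes1+1\otimes x'$.
Statements about such a sequence hold \emph{almost everywhere} if they do so for its joint spectral measure.

Call a class $\cP$ of Borel probability measures on $G$ \emph{admissible} if it contains all measures concentrated on $G_0$, and is closed under convolution, countable convex combinations, and passage to absolutely continuous measures.
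The graded Hilbert spaces whose unit vectors have spectral measures in $\cP$ then form a tensor category $\cH(\cP)$.

\begin{ex}\label{ex:classes}
Let $\cP_0$ consist of the measures concentrated on $c_0$.
Let $\cP_1$ consist of the measures $\nu$ such that, for each $g\in c_0$, the series $\sum_ng_nh_n$ converges for $\nu$-almost every $h$.
Both classes are admissible.
By Fubini's theorem, the series converges $\mu\times\nu$-almost everywhere whenever $\mu\in\cP_0$ and $\nu\in\cP_1$.
\end{ex}

\begin{defn}
A \emph{$\cP$-representation} on a Hilbert space $X$ is a family of unitaries $U_H$ on $H\otimes X$, natural in $H\in\cH(\cP)$, with $U_{H\otimes H'}=(U_{H'})_{23}(U_H)_{13}$.
\end{defn}

For $\mu\in\cP$, naturality places $U_\mu:=U_{L^2(\mu)}$ in $L^\infty(\mu)\overline\otimes B(X)$, whose elements we write as functions.
The isometry $L^2(\mu)\to L^2(\nu)$ for $\mu\ll\nu$ shows that $U_\mu=U_\nu$ $\mu$-almost everywhere.
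The isometry $L^2(\mu*\nu)\to L^2(\mu)\otimes L^2(\nu)$ induced by addition, and its flip, show that
\begin{equation}\label{eq:conv}
U_{\mu*\nu}(g+h)=U_\mu(g)U_\nu(h)=U_\nu(h)U_\mu(g)\qquad\mu\times\nu\text{-almost everywhere.}
\end{equation}
For a point mass, we write $U(g)=U_{\delta_g}$.

\begin{lem}\label{lem:square}
Let $U$ be a $\cP$-representation on $X$.
\begin{enumerate}[(1)]
\item
There are unique strongly commuting self-adjoint operators $f_n$ on $X$ such that $U(v)=e^{if(v)}$ for $v\in G_0$, where $f(v)=\sum_nv_nf_n$.
\item
Let $v_k\in G_0$ have disjoint supports, and let $t_k$ be independent and uniformly distributed in $[-1,1]$.
If the law $\mu_m$ of $\sum_{k>m}t_kv_k$ lies in $\cP$ for all $m\geq0$, then $\sum_kf(v_k)^2<\infty$ almost everywhere.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:conv}, $v\mapsto U(v)$ is a representation of $G_0$.
For $v\neq0$, let $\gamma$ be a non-degenerate Gaussian measure on $\bbR v$, and put $W(s)=U_\gamma(sv)$.
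Since $\gamma*\gamma$ is equivalent to $\gamma$, we have $W(s+t)=W(s)W(t)$ almost everywhere.
By the measurable form of Stone's theorem, $W$ agrees almost everywhere with a strongly continuous one-parameter group, which we again call $W$.
Since $\gamma*\delta_{tv}$ is equivalent to $\gamma$, we also have $W(s+t)=W(s)U(tv)$ for almost every $s$.
Hence $U(tv)=W(t)$ for all $t$, which proves (1).
It also shows that $U_\mu(sv)=e^{isf(v)}$ for every $\mu\ll\gamma$.

(2) Let $W_m=U_{\mu_m}(\sum_{k>m}t_kv_k)$, which depends only on the $t_k$ with $k>m$.
Let $C_m\in B(X)$ be its expectation. By \eqref{eq:conv},
\[
W_{m-1}=e^{it_mf(v_m)}W_m=W_me^{it_mf(v_m)}.
\]
For $\xi\in X$, the conditional expectation of $W_0\xi$ given $t_1,\dots,t_m$ is therefore
\[
\exp\Big(i\sum_{k\leq m}t_kf(v_k)\Big)C_m\xi.
\]
Martingale convergence in $L^2$ gives $\|C_m\xi\|\to\|\xi\|$.
On the other hand, with $\sinc s=(\sin s)/s$, we have
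\[
C_m=C_l\prod_{m<k\leq l}\sinc f(v_k)\qquad\text{for }l>m.
\]
On the set where $\sum_kf(v_k)^2=\infty$, this product tends to zero as $l\to\infty$.
Since $\|C_l\|\leq1$, a vector $\xi$ in the corresponding spectral subspace has $C_m\xi=0$ for all $m$.
Thus $\xi=0$.
\end{proof}

\subsection{Generalized limits}

Fix a free ultrafilter $\omega$ on $\bbN$.
A sequence $z=(z_n)$ of self-adjoint operators affiliated with a commutative von Neumann algebra $A$ is \emph{tame} if $\sum_nb_nz_n^2<\infty$ almost everywhere for each non-negative $b\in\ell^1$.
The proof of the next lemma uses the change of density argument of Nikishin and Maurey \cite{Mau74}.

\begin{lem}\label{lem:limit}
One can assign to each tame sequence $z$ a self-adjoint operator $L(z)$ affiliated with $A$, so that:
\begin{enumerate}[(1)]
\item $L(z+z')=L(z)+L(z')$;
\item $L(\theta(z))=\theta(L(z))$ for every normal unital homomorphism $\theta$ of commutative von Neumann algebras;
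\item if $z_n\to\lambda\in\bbR$ almost everywhere, then $L(z)=\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $\varphi\in A_*^+$ \emph{adapted} to $z$ if $\sup_n\varphi(z_n^2)<\infty$.
We claim that the supports of the adapted functionals have supremum $1$.
It is enough to find a non-zero adapted functional below any given normal state $p$, which we regard as a probability measure.

There is a constant $C$ with $p(h\leq C)\geq1/2$ for every convex combination $h$ of the $z_n^2$.
Otherwise, we could choose such $h_j$ with $p(h_j>2^j)>1/2$.
Then $\sum_j2^{-j}h_j$ would diverge on a set of measure at least $1/2$, contradicting tameness.

Let $W$ be the weak* compact convex set of $w\in L^\infty(p)$ with $0\leq w\leq1$ and $\int w\,dp\geq1/2$.
Fix $k$.
For each probability vector $(\lambda_n)_{n\leq k}$, the indicator $w$ of $\{\sum_n\lambda_nz_n^2\leq C\}$ lies in $W$ and satisfies
\[
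\sum_{n\leq k}\lambda_n\int w\min(z_n^2,k)\,dp\leq C.
\]
By the minimax theorem, the set $W_k$ of $w\in W$ with $\int w\min(z_n^2,k)\,dp\leq C$ for all $n\leq k$ is non-empty.
The compact sets $W_k$ decrease, so they have a common point $w$.
By monotone convergence, $w\,dp$ is adapted. This proves the claim.

For adapted $\varphi$, let $L_\varphi$ be the weak limit of $z_n$ along $\omega$ in $L^2(A,\varphi)$.
If $\psi$ is also adapted, so is $\varphi+\psi$.
The map $L^2(A,\varphi+\psi)\to L^2(A,\varphi)$ is bounded, so it takes $L_{\varphi+\psi}$ to $L_\varphi$.
Hence the $L_\varphi$ agree on the intersections of their supports.
By the claim, they are the restrictions of a unique affiliated operator $L(z)$.

For (1), apply the claim to the tame sequence $(z_n^2+z_n'^2)^{1/2}$, and use the linearity of weak limits.
For (2), if $\varphi$ is adapted to $\theta(z)$, then $\varphi\theta$ is adapted to $z$, and $\theta$ induces an isometry of the two $L^2$-spaces.
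For (3), a bounded sequence in $L^2$ which converges almost everywhere converges weakly to the same limit.
\end{proof}

\subsection{The category \texorpdfstring{$\cT$}{T}}

\begin{construction}
Write the hyperfinite ${\rm II}_1$ factor as $R=\bigotimes_{(n,k)\in\bbN^2}M_3(\bbC)$, with trace vector $\Omega\in L^2R$.
Define a continuous action $\alpha$ of $G$ by letting $g$ conjugate the factor with index $(n,k)$ by
\[
\operatorname{diag}(1,e^{ig_n},e^{i\sqrt2g_n}).
\]
Let $u_g(r\Omega)=\alpha_g(r)\Omega$.
For a graded Hilbert space $(H,x)$, functional calculus gives a unitary $u_x$ on $H\otimes L^2R$ and a normal homomorphism
\[
\alpha_x:R\to W^*(x)\overline\otimes R,\qquad \alpha_x(r)=u_x(1\otimes r)u_x^*.
\]
Let $\alpha(H)$ be the bimodule $H\otimes L^2R$ with left action $\alpha_x$ and the usual right action.

Both as a left and as a right module, $\alpha(H)$ is a multiple of $L^2R$, freely generated by $H\otimes\Omega$.
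So for every bimodule $X$ we have unitaries
\begin{equation}\label{eq:identify}
\alpha(H)\boxtimes X\cong H\otimes X\cong X\boxtimes\alpha(H),\qquad
(\eta\otimes\Omega)\boxtimes\xi\leftrightarrow\eta\otimes\xi\leftrightarrow\xi\boxtimes(\eta\otimes\Omega).
\end{equation}
The first of these gives $\alpha(H)\boxtimes\alpha(H')\cong\alpha(H\otimes H')$, which makes $\alpha$ a tensor functor.
Moving the twist to the other side with $u_x$ gives $\overline{\alpha(H,x)}\cong\alpha(\overline H,-\overline x)$.
We define $\cT$ to be the essential image of $\cH(\cP_0)$ under $\alpha$.
\end{construction}

The next lemma shows that $\cT$ is full and has the closure properties in Theorem \ref{thm:E}.
Its proof is the usual strict outerness argument for infinite tensor product actions; compare \cite{Vae05}.

\begin{lem}
The functor $\alpha$ is fully faithful.
\end{lem}
\begin{proof}
Faithfulness is clear.
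By taking direct sums, it suffices to consider an endomorphism $t$ of $\alpha(H)$.
It commutes with the right action, so $t\in B(H)\overline\otimes R$.

Fix $n$ and a matrix unit of $M_3(\bbC)$, and let $e_k$ be its copy in the factor with index $(n,k)$.
Then $\alpha_x(e_k)=\phi(x)\otimes e_k$ for a character $\phi$ of $G$ which does not depend on $k$.
Let $t_0$ be the conditional expectation of $t$ onto the tensor product of $B(H)$ with finitely many factors.
For large $k$, $t_0$ commutes with $1\otimes e_k$, and then
\[
\|[t,1\otimes e_k^*](\eta\otimes r\Omega)\|\leq2\|r\|\,\|(t-t_0)(\eta\otimes\Omega)\|,
\]
because $t-t_0$ commutes with right multiplication.
Hence $[t,1\otimes e_k^*]\to0$ strongly.
Since $t$ commutes with $\alpha_x(e_k)$, we get $[t,\phi(x)\otimes e_ke_k^*]\to0$ strongly.
As $e_ke_k^*\to1/3$ weakly, $t$ commutes with the unitary $\phi(x)\otimes1$, and therefore with each $1\otimes e_k$.

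Varying $n$ and the matrix unit, we find $t=t_1\otimes1$, where $t_1$ commutes with all $e^{ix_n}$ and $e^{i\sqrt2x_n}$.
These countably many characters separate the points of $G$, so they generate its Borel $\sigma$-algebra.
Thus $t_1$ is a morphism of graded Hilbert spaces.
\end{proof}

Let $X\in\cT'$.
Under \eqref{eq:identify}, its half-braiding becomes a $\cP_0$-representation $U^X$ on $X$.
For $g\in G$, write $\alpha(g)=\alpha(L^2(\delta_g))$.
A unitary $U$ on $X$ gives a bimodule map $X\boxtimes\alpha(g)\to\alpha(g)\boxtimes X$ exactly when
\begin{equation}\label{eq:covariant}
U(r\xi s)=\alpha_g(r)\,U(\xi)\,\alpha_g(s)\qquad(r,s\in R).
\end{equation}
For $g\in c_0$, the definition of the tensor product of $\cT'$ reads
\begin{equation}\label{eq:fusion}
U^{X\boxtimes X'}(g)(\xi\boxtimes\xi')=U^X(g)\xi\boxtimes U^{X'}(g)\xi',
\end{equation}
where $\xi$ is bounded for the right action and $\xi'$ is bounded for the left action.

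Let $\mathbf1=(1,1,\dots)\in G$, and let $s_n\in G_0$ be the indicator of $\{1,\dots,n\}$.
Although $\mathbf1\notin c_0$, every $U^X$ extends to it.
This is a relative of Schwartz's theorem on series of random variables with multipliers in $c_0$ \cite{Sch69}.

\begin{prop}\label{prop:Y}
For every $X\in\cT'$, the sequence $U^X(s_n)$ converges strongly to a unitary $U^X(\mathbf1)$.
The maps $U^X(\mathbf1)^{-1}$ form a half-braiding, which makes $Y=\alpha(\mathbf1)$ an object of $\cT''$.
\end{prop}
\begin{proof}
Write $U=U^X$, and suppose that $U(s_n)\xi$ is not Cauchy.
Then there are $\delta>0$ and disjoint finite intervals $I_k$ with $\|U(1_{I_k})\xi-\xi\|\geq\delta$.
Lemma \ref{lem:square} applies to $v_k=k^{-1/2}1_{I_k}$, since $\sum_kt_kv_k$ always lies in $c_0$.
It gives
\[
\sum_k\frac1k\,\big|e^{if(1_{I_k})}-1\big|^2\leq\sum_kf(v_k)^2<\infty\qquad\text{almost everywhere.}
\]
By Kronecker's lemma and dominated convergence, $\frac1m\sum_{k\leq m}\|U(1_{I_k})\xi-\xi\|^2\to0$, a contradiction.
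So $U(s_n)$ converges strongly.
These unitaries commute, so their adjoints also converge strongly, and the limit is unitary.

Since $s_n\to\mathbf1$ in $G$, the limit satisfies \eqref{eq:covariant} for $g=\mathbf1$, and it is natural in $X$.
It remains to prove \eqref{eq:fusion} for $g=\mathbf1$, as this is the half-braiding axiom for $Y$.
Choose $C$ with $\|\xi r\|\leq C\|r\|_2$ and $\|r\xi'\|\leq C\|r\|_2$ for all $r\in R$.
Unitaries satisfying \eqref{eq:covariant} preserve these bounds, because $\alpha$ preserves the trace.
So the right hand sides of \eqref{eq:fusion} for $s_n$ and for $\mathbf1$ differ in norm by at most
\[
C\,\|U^X(s_n)\xi-U^X(\mathbf1)\xi\|+C\,\|U^{X'}(s_n)\xi'-U^{X'}(\mathbf1)\xi'\|,
\]
which tends to zero.
\end{proof}

\subsection{The triple commutant}

We do not need to describe all of $\cT''$.
It is enough to attach a tame sequence to each of its objects.

\begin{prop}\label{prop:z}
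Each $S\in\cT''$ carries a tame sequence $z^S$ of strongly commuting self-adjoint operators, affiliated with the algebra of bimodule endomorphisms of $S$, such that:
\begin{enumerate}[(1)]
\item morphisms of $\cT''$ intertwine these sequences;
\item $z^{S\boxtimes S'}=z^S\boxtimes1+1\boxtimes z^{S'}$;
\item $z^S_n\to0$ almost everywhere if $S\in\iota(\cT)$, while $z^Y_n=1$ for all $n$.
\end{enumerate}
\end{prop}
\begin{proof}
For $(K,y)\in\cH(\cP_1)$, let $D(K)=K\otimes L^2R$ with the untwisted actions.
For any bimodule $S$, the unitors identify both $D(K)\boxtimes S$ and $S\boxtimes D(K)$ with $K\otimes S$.
For $(H,x)\in\cH(\cP_0)$, define
\[
e^{D(K)}_{\alpha(H)}=\exp\Big(-i\sum_ny_n\otimes x_n\Big)\otimes1\qquad\text{on }K\otimes H\otimes L^2R.
\]
The series converges almost everywhere by Example \ref{ex:classes}.
This unitary is a bimodule map, and it is natural in $H$ and $K$.
The exponent is additive in $x$, so we obtain a half-braiding.
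It is additive in $y$, so $D:\cH(\cP_1)\to\cT'$ is a tensor functor.

For $S\in\cT''$, the unitaries $e^S_{D(K)}$ on $K\otimes S$ therefore form a $\cP_1$-representation $V^S$, which commutes with both actions of $R$.
By Lemma \ref{lem:square}(1), we may write $V^S(v)=\exp(i\sum_nv_nz^S_n)$ for $v\in G_0$.
Let $b\in\ell^1$ be non-negative.
For $g\in c_0$, the series $\sum_kg_kt_k\sqrt{b_k}$ converges almost surely, since its terms are independent and centered with summable variances.
So Lemma \ref{lem:square}(2) applies to $v_k=\sqrt{b_k}\,1_{\{k\}}$, and $z^S$ is tame.

Morphisms of $\cT''$ intertwine the $V^S(v)$, and $V^{S\boxtimes S'}(v)=V^S(v)\boxtimes V^{S'}(v)$.
This gives (1) and (2).
If $S=\iota(\alpha(H))$, then $z^S_n=x_n\otimes1$ by the definition of $\iota$, and this tends to zero almost everywhere.

Finally, let $X=D(L^2(\delta_v))$ with $v\in G_0$.
Under \eqref{eq:identify}, the isomorphism $L^2R\boxtimes\alpha(g)\cong\alpha(g)\boxtimes L^2R$ given by the unitors is $u_g$.
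Hence $U^X(s_n)=e^{-i(v_1+\dots+v_n)}u_{s_n}$, and $U^X(\mathbf1)=e^{-i\sum_nv_n}u_{\mathbf1}$.
Thus $V^Y(v)=e^{i\sum_nv_n}$, which means that $z^Y_n=1$.
\end{proof}

For any representation of a tensor category $\cS$, let $r_\cS:\cS'''\to\cS'$ be the functor which restricts half-braidings along $\iota:\cS\to\cS''$.
It satisfies $r_\cS\circ\iota=\id_{\cS'}$.

\begin{cor}\label{cor:chi}
The functor $r_\cT$ is not injective on objects.
\end{cor}
\begin{proof}
For $S\in\cT''$, let $\chi_S=\exp(i\pi L(z^S))$, a unitary bimodule endomorphism of $S$.
By Lemma \ref{lem:limit}(2), we may compute $L(z^S)$ in any commutative von Neumann algebra with which $z^S$ is affiliated, and $\chi_{S\oplus S'}=\chi_S\oplus\chi_{S'}$.
A morphism $S\to S'$, viewed as an operator on $S\oplus S'$, commutes with the von Neumann algebra generated by $z^{S\oplus S'}$.
So $\chi$ is natural.
Apply Lemma \ref{lem:limit}(1) and (2) in the commutative algebra generated by $z^S\boxtimes1$ and $1\boxtimes z^{S'}$.
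Proposition \ref{prop:z}(2) then gives $\chi_{S\boxtimes S'}=\chi_S\boxtimes\chi_{S'}$.

Thus $\chi$ is a half-braiding on $L^2R$, and $(L^2R,\chi)\in\cT'''$.
By Proposition \ref{prop:z}(3) and Lemma \ref{lem:limit}(3), $\chi_S=1$ for $S\in\iota(\cT)$, whereas $\chi_Y=-1$.
So $(L^2R,\chi)$ differs from the unit object, but has the same image under $r_\cT$.
\end{proof}

\begin{lem}\label{lem:propagate}
If $r_\cS$ is not injective on objects, then $\iota:\cS'\to\cS'''$ is not essentially surjective, and $r_{\cS'}$ is not injective on objects.
\end{lem}
\begin{proof}
Write $r=r_\cS$.
By hypothesis, there is $Z\in\cS'''$ with $Z\neq\iota rZ$.
Suppose that $f:Z\to\iota X$ is an isomorphism.
Applying $\iota r$, we see that the same bimodule map is an isomorphism $\iota rZ\to\iota X$.
Then $Z$ and $\iota rZ$ have the same half-braiding, a contradiction.

Next, $Z\neq\iota rZ$ means that $e^Z_S\neq(e^S_{rZ})^{-1}$ for some $S\in\cS''$.
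The bimodule $S$ has two half-braidings with the objects $W\in\cS'''$, namely
\[
(e^W_S)^{-1}\qquad\text{and}\qquad e^S_{rW}.
\]
They differ at $W=Z$, but both equal $e^S_X$ at $W=\iota X$.
They therefore define distinct objects of $\cS''''$ with the same image under $r_{\cS'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By Corollary \ref{cor:chi}, Lemma \ref{lem:propagate}, and induction, $r_{\cT^{(k-1)}}$ is not injective on objects for any $k\geq1$.
By the same lemma, $\cT^{(k)}\to\cT^{(k+2)}$ is not essentially surjective.
The bimodules $\alpha(H)$, $D(K)$, $Y$, and $L^2R$ are separable, and we never used separability of any other bimodule.
So the argument applies under either convention.
\end{proof}

\end{document}
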